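\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\partial}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{abstract}
Two dimensional gravity water waves reduce to a dispersive equation of order
$\half$ with a rough transport term. Ai proved that this equation satisfies a
Strichartz estimate with the same gain of $\frac18-$ derivatives as in the
constant coefficient case, for velocities in $H^s$, $s>\frac{11}{8}$, and an
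arbitrary bottom. We give a short proof of this theorem, valid for
$s\geq\frac43$. The coordinate $\int dx/a$, where $a$ is the Taylor coefficient,
makes the dispersive term constant. We show that it also improves the transport
velocity to $C^{4/3}$, after which an elementary wave packet argument applies.
\end{abstract}

\title[Lossless Strichartz estimates for 2D gravity waves]{A Short Proof of the
Lossless Strichartz Estimate for 2D Gravity Water Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

This article concerns the motion of a two dimensional, incompressible and
irrotational fluid with a free surface, subject to gravity and with no surface
tension.

Fix a connected open set $\OO\subseteq\R^2$ and a time interval $I=[0,T]$. At
time $t\in I$ the fluid occupies
$$\Omega(t)=\{(x,y)\in\OO : y<\eta(t,x)\}.$$
Its boundary consists of the surface $\Sigma(t)=\{y=\eta(t,x)\}$ and a fixed
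bottom $\Gamma$, which may be empty. The only assumption on the bottom is that,
for some $h>0$,
\begin{equation}\label{depth}
\{(x,y):\eta(t,x)-h<y<\eta(t,x)\}\subseteq\OO,\qquad t\in I.
\end{equation}
The velocity is $v=\nabla\phi$, where $\nabla=\nabla_{x,y}$. The potential $\phi$
and the pressure $P$ satisfy
\begin{equation}\label{euler}
\begin{cases}
\Delta\phi=0,\qquad \D_t\phi+\half|v|^2+P+gy=0 & \text{in }\Omega,\\
\D_t\eta=\D_y\phi-\D_x\eta\,\D_x\phi,\qquad P=0 & \text{on }\Sigma,\\
\D_\nu\phi=0 & \text{on }\Gamma,
\end{cases}
\end{equation}
with gravity $g>0$. The condition on $\Gamma$ is meant in the variational sense
of \cite{ABZ14}, which we recall in Section~\ref{sec:notation}.

The Sobolev theory of \eqref{euler} for large data begins with Wu \cite{Wu}.
Energy estimates give well-posedness for velocities whose trace lies in $H^s$,
$s>\frac32$; this is due to Alazard-Burq-Zuily \cite{ABZ14}. The same authors
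lowered the threshold by $\frac1{24}$ by means of Strichartz estimates with a
loss of derivatives \cite{ABZ18}. Ai improved the gain to $\frac1{10}$ in
\cite{Ai19}, and then in \cite{Ai20} to $\frac18$, which is the gain for the
constant coefficient equation. Later work has gone in other directions. In
infinite depth, Ai-Ifrim-Tataru \cite{AIT} reached a lower threshold using
balanced energy estimates and no Strichartz estimates, and Ifrim-Pineau-Tataru
\cite{IPT} treated small data in dimensions three and higher.

The proof of the lossless estimate in \cite{Ai20} is long. It requires local
smoothing estimates along bicharacteristics, localized versions of the elliptic
theory and of the paralinearization of the Dirichlet to Neumann map, an
integration of the symbol along its Hamilton flow, and a parametrix with exact
eikonal phases. We know of no other proof. Our purpose is to give one which needs
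none of these. Beyond basic Fourier analysis, it quotes only the Schauder
estimates for the Laplacian and the $L^2$ boundedness of paraproducts.

\subsection{Quantities on the surface}

A solution is determined by $\eta$ and $\psi=\phi|_\Sigma$. These two functions
solve the Zakharov-Craig-Sulem system, from which \eqref{euler} is recovered as
in \cite{ABZ13}. We will work with \eqref{euler} directly, and speak of a
solution $(\eta,\psi)$. The traces of the velocity and the Taylor coefficient are
the functions of $(t,x)$ given by
$$(V,B)=v|_\Sigma,\qquad a=-\D_yP|_\Sigma.$$
We impose the Taylor sign condition
\begin{equation}\label{sign}
a(t,x)\geq a_{min}>0.
\end{equation}
The size of the solution is measured by
\begin{align*}
\MM_s(T)&=\|(\eta,\psi)\|_{L^\infty(I;H^{s+\half})}+\|(V,B)\|_{L^\infty(I;H^s)},\\
\ZZ_r(T)&=1+\|\eta\|_{L^2(I;W^{r+\half,\infty})}+\|(V,B)\|_{L^2(I;W^{r,\infty})}.
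\end{align*}

\subsection{The paradifferential equation and the Strichartz estimate}

In \cite{ABZ14}, \cite{ABZ18}, the water waves system is reduced to an equation
of the form
\begin{equation}\label{para}
(\D_t+T_V\D_x+iT_\gamma)u=f,\qquad \gamma=\sqrt{a|\xi|},
\end{equation}
for a complex unknown $u$. The theorem concerns arbitrary solutions of this linear
equation. It is an \emph{a priori} estimate: all solutions are smooth, but the
constant depends only on the norms above.

\begin{thm}\label{main}
Let $0<T\leq1$, $s\geq\frac43$, $r>1$, $\sigma\in\R$ and $\eps>0$. Let
$(\eta,\psi)$ be a smooth solution of \eqref{euler} on $I$ satisfying
\eqref{depth} and \eqref{sign}. Then every smooth solution $u$ of \eqref{para}
on $I$ satisfies
$$\|u\|_{L^2(I;W^{\sigma-\frac38-\eps,\infty})}\leq
\FF(\MM_s(T)+\ZZ_r(T))\big(\|f\|_{L^1(I;H^\sigma)}+\|u\|_{L^\infty(I;H^\sigma)}\big),$$
where $\FF$ is a non-decreasing function depending only on $h$, $g$, $a_{min}$
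and the indices.
\end{thm}

\begin{rem}
We compare with \cite{Ai20} (theorem numbers refer to its first arXiv version).
\begin{itemize}
\item For $s>\frac{11}8$, Theorem~\ref{main} is the main result, Theorem 1.3, of
that paper. The range $s\geq\frac43$ is slightly larger.
\item Local well-posedness for $s>\frac{11}8$ is deduced there from the
Strichartz estimate by the arguments of \cite{ABZ18}. That deduction is
unchanged, and we do not repeat it.
\item As in \cite{Ai20}, the estimate is $L^2$ in time. We do not address the
$L^4$ bound which holds for constant coefficients.
\end{itemize}
\end{rem}

\subsection{Overview of the proof}

Write $L=\D_t+V\D_x$. On a dyadic piece of $u$, the operator in \eqref{para} may
be replaced by $L+i\sqrt a|D|^\half$. In the coordinate
$$y=\int_0^x\frac{dx'}{a(t,x')}$$
it becomes, up to an error bounded on $L^2$,
$$\D_t+W\D_y+i|D|^\half,\qquad\text{where}\quad \D_yW=E:=\D_xV-\frac{La}{a}.$$
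The point of the proof is that $E$ is more regular than either of its two terms.
Indeed, if $D_t$ is the material derivative, then
\begin{equation}\label{key}
aE=\D_y(D_tP)|_\Sigma,
\end{equation}
and $D_tP$ solves a Poisson equation with zero boundary values. Schauder
estimates then give $E\in L^2_tC^{1/3}$, so that $W$ has $\frac43$ derivatives.

This is just what wave packets require. At frequency $\mu$ they have width
$\ell=\mu^{-3/4}$, and replacing $W$ by an affine function across a packet
changes $W\D_y$ by $\mu\ell^{4/3}=1$. Hence the modulus of the wave packet
transform of a solution is transported by the Hamilton flow, up to an acceptable
error. The Strichartz estimate follows from a bound on the overlap of the
packets.

Several of these ingredients are borrowed. Changing variables to make the
dispersive coefficient constant is the method of Burq-Planchon \cite{BP}, and of
\cite{ABZ11}, \cite{Ng} for capillary waves, where the dispersive term has the
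highest order. The idea that $\D_xV$ is a derivative along $L$, modulo smoother
terms, is due to Ai \cite{Ai19}, \cite{Ai20}. There the primitive is a
paradifferential expression in $\eta$; here it is $\log a$. In Lagrangian
coordinates $E$ equals $-\mathfrak a_t/\mathfrak a$ in the notation of Wu
\cite{Wu}, whose quasilinearization rests on $\mathfrak a_t$ being of lower
order. The Poisson equation for $D_tP$ is a standard tool for free boundary Euler
equations; see \cite{CL}, \cite{ABZ14}, \cite{IPTT}. The use of a phase space
transform for rough coefficients follows Tataru \cite{Ta}; see also \cite{KT},
\cite{MMT}. The overlap bound is a continuous form of the counting argument in
\cite{ST}, \cite{Ai20}, organized like C\'ordoba's proof of the Kakeya maximal
estimate \cite{Co}. What we add is the observation that a single change of
variables deals with both coefficients, together with a direct proof of the bound
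on $E$.

Section~\ref{sec:notation} fixes notation. In Section~\ref{sec:reduction} we
reduce Theorem~\ref{main} to estimates on the Taylor coefficient and a Strichartz
estimate for the model equation. These are proved in Sections~\ref{sec:taylor}
and~\ref{sec:strichartz}, which are independent of each other.

\section{Notation}\label{sec:notation}

\subsection{Indices and constants}

Decreasing $h$ or $r$ weakens the hypotheses, so we assume
$$h\leq1,\qquad 1<r\leq\tfrac76.$$
For positive non-integer $\beta$ we write $C^\beta=W^{\beta,\infty}$ for the
H\"older space. Set
$$Z=Z(t)=1+\|\eta(t)\|_{C^{r+\half}}+\|(V,B)(t)\|_{C^r},
\qquad \FF(T)=\FF(\MM_s(T)+\ZZ_r(T)),$$
where $\FF$ may change from line to line. Then $\|Z\|_{L^1(I)}\leq\FF(T)$. In
Sections~\ref{sec:reduction} and~\ref{sec:taylor}, the constant implicit in
$\lesssim$ may depend on $h$, $g$, $a_{min}$, the indices, and an upper bound for
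$\MM_s(T)$. Since $s\geq\frac43$, Sobolev embedding gives, at each time,
\begin{equation}\label{sobolev}
\|(\eta,\psi)\|_{C^{4/3}}+\|(V,B)\|_{C^{5/6}}\lesssim1.
\end{equation}

\subsection{The fluid domain}

Let $d=\eta(t,x)-y$ be the depth below the surface, and let
$$\Omega_j=\{0<d<2^{-j}h\},\qquad D_t=\D_t+v\cdot\nabla,\qquad A=\nabla^2\phi,
\qquad \mathbf e_2=(0,1).$$
The variational form of the equations $\Delta\phi=0$, $\D_\nu\phi|_\Gamma=0$ is
that $\nabla\phi\in L^2(\Omega(t))$ and
\begin{equation}\label{weak}
\int_{\Omega(t)}\nabla\phi\cdot\nabla\zeta\,dxdy=0
\end{equation}
for all $\zeta\in H^1_{loc}(\Omega(t))$ which vanish near $\Sigma(t)$ and have
$\nabla\zeta\in L^2(\Omega(t))$.

Smooth solutions are those for which $\eta,\psi,u$ are smooth in time with values
in $H^\infty$. By elliptic regularity, $\phi$ is then smooth in $(t,x,y)$ with
bounded derivatives on $\overline{\Omega_1}$. We use this only to justify
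computations.

\subsection{Frequency decomposition}

Let $1=\sum_\lambda S_\lambda$ be a Littlewood-Paley decomposition over
$\lambda=1,2,4,\dots$, where $S_\lambda$ has frequency support in
$\{\lambda/2\leq|\xi|\leq2\lambda\}$ for $\lambda\geq2$. Let $\tilde S_\lambda$
be a wider projection with $S_\lambda\tilde S_\lambda=S_\lambda$. For all real
$\rho$,
\begin{equation}\label{besov}
\|u\|_{W^{\rho,\infty}}\lesssim\sum_\lambda\lambda^\rho\|S_\lambda u\|_{L^\infty}.
\end{equation}
Paradifferential operators are defined as in \cite{Me}, \cite{ABZ14}; in
particular $T_\gamma=T_{\sqrt a}|D|^\half$. We need the bound
$\|T_b\|_{L^2\to L^2}\lesssim\|b\|_{L^\infty}$, and two consequences of the
support of the cutoff defining $T_b$. Namely, for large $\lambda$ and a small
constant $c$,
\begin{equation}\label{paraproduct}
S_\lambda T_b=S_\lambda T_b\tilde S_\lambda,\qquad
T_{S_{\leq c\lambda}b}\,\tilde S_\lambda=(S_{\leq c\lambda}b)\,\tilde S_\lambda .
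\end{equation}

\section{Reduction to a Model Equation}\label{sec:reduction}

Everything that we need to know about water waves is contained in the following
proposition, which is proved in Section~\ref{sec:taylor}.

\begin{prop}\label{taylor}
At each time $t\in I$,
$$\|a\|_{C^{1/3}}\lesssim1,\qquad \|a\|_{C^{r-\half}}\lesssim Z,\qquad
\Big\|\D_xV-\frac{La}a\Big\|_{C^{1/3}}\lesssim Z.$$
\end{prop}

\subsection{Dyadic pieces}

We first pass to a single frequency and remove the paraproducts.

\begin{prop}\label{dyadic}
Let $\lambda\geq2$, and let $u_\lambda$ be a smooth solution of
\begin{equation}\label{dyadiceqn}
(L+i\sqrt a|D|^\half)u_\lambda=f_\lambda
\end{equation}
on $I$ with frequency support in $\{|\xi|\leq2\lambda\}$. Then
$$\|u_\lambda\|_{L^2(I;L^\infty)}\leq\FF(T)\lambda^{\frac38}(\log\lambda)^\half
\big(\|f_\lambda\|_{L^1(I;L^2)}+\|u_\lambda\|_{L^\infty(I;L^2)}\big).$$
\end{prop}

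\begin{proof}[Proof of Theorem~\ref{main}]
For large $\lambda$ and $0<\rho\leq1$ we have
\begin{equation}\label{comm}
\|S_\lambda T_bw-bS_\lambda w\|_{L^2}\lesssim
\lambda^{-\rho}\|b\|_{W^{\rho,\infty}}\|\tilde S_\lambda w\|_{L^2}.
\end{equation}
Indeed, by \eqref{paraproduct} we may replace $w$ by $\tilde S_\lambda w$ on the
left. We may also replace $b$ by $b_1=S_{\leq c\lambda}b$, since
$\|b-b_1\|_{L^\infty}\lesssim\lambda^{-\rho}\|b\|_{W^{\rho,\infty}}$. What
remains is $[S_\lambda,b_1]\tilde S_\lambda w$. The commutator has kernel
$\lambda k(\lambda(x-x'))(b_1(x')-b_1(x))$ with $k$ a Schwartz function, so
Schur's test gives \eqref{comm}.

Apply \eqref{comm} with $(b,w,\rho)$ equal to $(V,\D_xu,1)$ and to
$(\sqrt a,|D|^\half u,\half)$. By Proposition~\ref{taylor} and \eqref{sign},
$u_\lambda=S_\lambda u$ solves \eqref{dyadiceqn} with
$$\|f_\lambda\|_{L^2}\lesssim\|S_\lambda f\|_{L^2}+Z\|\tilde S_\lambda u\|_{L^2}.$$
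Proposition~\ref{dyadic} now yields, for large $\lambda$,
$$\lambda^{\sigma-\frac38-\eps}\|S_\lambda u\|_{L^2(I;L^\infty)}\leq
\FF(T)\lambda^{-\eps/2}\big(\|f\|_{L^1(I;H^\sigma)}+\|u\|_{L^\infty(I;H^\sigma)}\big).$$
For bounded $\lambda$ this follows from Bernstein's inequality. Sum using
\eqref{besov}.
\end{proof}

\subsection{Change of variables}

Next we reduce to the following estimate, which is proved in
Section~\ref{sec:strichartz}. In this subsection and in that section, $y$ is a
new coordinate on the line rather than the vertical variable.

\begin{prop}\label{model}
Let $W(t,y)$ be smooth and real, with $\omega(t)=\|\D_yW(t)\|_{C^{1/3}}$
integrable on $I$. Let $w$ be a smooth solution of
\begin{equation}\label{modeleqn}
(\D_t+W\D_y+i|D|^\half)w=F
\end{equation}
on $I$, whose first derivatives grow at most linearly in $y$. Then for every
dyadic $\mu\geq1$, with an absolute constant $C$,
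$$\|S_\mu w\|_{L^2(I;L^\infty)}\leq C(1+\|\omega\|_{L^1})^\half
\mu^{\frac38}(\log2\mu)^\half\big(\|F\|_{L^1(I;L^2)}+\|w\|_{L^\infty(I;L^2)}\big).$$
\end{prop}

\begin{proof}[Proof of Proposition~\ref{dyadic}]
Define
$$\kappa(t,x)=\int_0^x\frac{dx'}{a(t,x')},\qquad u_\lambda=w\circ\kappa,
\qquad L\kappa=W\circ\kappa,$$
with composition in the space variable. Since $a_{min}\leq a\lesssim1$, the map
$\kappa(t,\cdot)$ is uniformly bilipschitz, and composition with it preserves
$L^2$ and $C^{1/3}$ norms up to constants.

\emph{Step 1. The transport term.} By the chain rule,
$Lu_\lambda=(\D_tw+W\D_yw)\circ\kappa$, and
$$(\D_yW)\circ\kappa=a\,\D_xL\kappa=a\Big(L\frac1a+\frac{\D_xV}a\Big)
=\D_xV-\frac{La}a.$$
Thus $\omega\lesssim Z$ by Proposition~\ref{taylor}.

\emph{Step 2. The dispersive term.} Recall that
$$|D|^\half u(x)=c_0\int\frac{u(x)-u(x')}{|x-x'|^{3/2}}\,dx'.$$
By the mean value theorem, $\kappa(x)-\kappa(x')=(x-x')/a(x'')$ for some $x''$
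between $x$ and $x'$. Changing variables in the integral for $|D|^\half w$, we
find
$$\big((|D|^\half w)\circ\kappa-\sqrt a|D|^\half u_\lambda\big)(x)
=c_0\int\Big(\frac{a(x'')^{3/2}}{a(x')}-a(x)^{\half}\Big)
\frac{u_\lambda(x)-u_\lambda(x')}{|x-x'|^{3/2}}\,dx'.$$
By Proposition~\ref{taylor}, the factor in parentheses is
$O(Z\min(1,|x-x'|^{r-\half}))$. Since $r>1$, the function
$|x|^{-3/2}\min(1,|x|^{r-\half})$ is integrable. By Young's inequality, the whole
expression has $L^2$ norm $O(Z\|u_\lambda\|_{L^2})$. Hence $w$ solves
\eqref{modeleqn}, with
$$\|F\|_{L^1(I;L^2)}+\|w\|_{L^\infty(I;L^2)}\leq
\FF(T)\big(\|f_\lambda\|_{L^1(I;L^2)}+\|u_\lambda\|_{L^\infty(I;L^2)}\big).$$

\emph{Step 3. Summation.} By Bernstein's inequality for $u_\lambda$,
$$\|w-S_{\leq\nu}w\|_{L^\infty}\lesssim\nu^{-1}\|\D_yw\|_{L^\infty}
=\nu^{-1}\|a\,\D_xu_\lambda\|_{L^\infty}\lesssim\nu^{-1}\lambda\|w\|_{L^\infty}.$$
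So we can choose a dyadic $\nu\lesssim\lambda$, independent of $t$, for which the
left side is at most $\half\|w\|_{L^\infty}$. Then
$$\|u_\lambda\|_{L^\infty}=\|w\|_{L^\infty}\leq2\sum_{\mu\leq\nu}\|S_\mu w\|_{L^\infty},$$
and it remains to apply Proposition~\ref{model} to each term.
\end{proof}

\section{Estimates on the Pressure and Its Material Derivative}\label{sec:taylor}

In this section we prove Proposition~\ref{taylor}. All estimates are at a fixed
time.

\subsection{Identities}

Taking the Laplacian and the gradient of Bernoulli's law in \eqref{euler} gives
\begin{equation}\label{pressure}
\Delta P=-|A|^2,\qquad D_tv=\D_tv+Av=-\nabla P-g\mathbf e_2.
\end{equation}
The next lemma gives \eqref{key}.

\begin{lem}\label{identities}
The function $Q=D_tP$ satisfies
\begin{equation}\label{Qeqn}
\Delta Q=4A:\nabla^2P,\qquad Q|_\Sigma=0,\qquad \D_yQ|_\Sigma=a\,\D_xV-La,
\end{equation}
and
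\begin{equation}\label{Qphi}
Q+\D_t^2\phi=v\cdot(Av+2\nabla P+g\mathbf e_2).
\end{equation}
\end{lem}

\begin{proof}
Differentiating \eqref{pressure} gives $D_tA=-\nabla^2P-A^2$. Since $A$ is a
traceless $2\times2$ matrix, $\operatorname{tr}A^3=0$, and so
$D_t\Delta P=-2A:D_tA=2A:\nabla^2P$. As $v$ is harmonic,
$$\Delta Q=D_t\Delta P+2A:\nabla^2P=4A:\nabla^2P.$$

The kinematic condition reads $L\eta=B$. It implies that
$(D_t\theta)|_\Sigma=L(\theta|_\Sigma)$ for every function $\theta$. Taking
$\theta=P$ gives $Q|_\Sigma=0$. Since $P$ vanishes on $\Sigma$, we have
$\nabla P=a(\D_x\eta,-1)$ there. Taking $\theta=\D_yP$, we obtain on $\Sigma$
$$\D_yQ=D_t\D_yP+\D_yv\cdot\nabla P
=-La+a(\D_x\eta\,\D_x\D_y\phi-\D_y^2\phi).$$
The last parenthesis equals $\D_x^2\phi+\D_x\eta\,\D_x\D_y\phi=\D_xV$.

Finally, Bernoulli's law gives $\D_tP=-\D_t^2\phi-v\cdot\D_tv$. Substituting for
$\D_tv$ from \eqref{pressure} yields \eqref{Qphi}.
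\end{proof}

\subsection{Elliptic estimates}

The bottom enters only through the maximum principle.

\begin{lem}\label{max}
For $k=0,1,2$ we have $\sup_{\Omega_1}|\D_t^k\phi|\leq\sup_\Sigma|\D_t^k\phi|$.
\end{lem}

\begin{proof}
Fix $t$ and a small $\delta>0$. At all times sufficiently near $t$, the set
$U=\Omega(t)\cap\{d>\delta\}$ lies in the fluid, at a positive distance from the
surface. On $U$, let $\theta$ be a difference quotient of $\phi$ in time, of
order $k$ and with a small step. Let $m=\sup_{\{d=\delta\}}|\theta|$, and let
$\zeta=(\pm\theta-m)_+$, extended by zero outside $U$. This function is
admissible in \eqref{weak} at each of the times involved. Therefore
$$\int_U|\nabla\zeta|^2=\pm\int_U\nabla\theta\cdot\nabla\zeta=0,$$
and so $|\theta|\leq m$ on the connected strip $\{\delta<d<h\}$. Let the step
tend to zero, and then $\delta$.
\end{proof}

We also use the Schauder estimate with a source that is singular at the boundary.
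This is classical, but we include the reduction to its textbook form.

\begin{lem}\label{schauder}
Let $0<\beta<1$ and $0<\delta\leq1$. Let $\eta$ be any function with
$\|\D_x\eta\|_{C^\beta}\leq K$, and let $\theta$ be smooth on
$\{0\leq d\leq\delta\}$. Then, with $C=C(\beta,\delta,K)$,
$$\|\nabla\theta\|_{C^\beta(0<d<\delta/2)}\leq C\big(\|\theta\|_{L^\infty(0<d<\delta)}
+\|\theta|_\Sigma\|_{C^{1+\beta}}+\|d^{1-\beta}\Delta\theta\|_{L^\infty(0<d<\delta)}\big).$$
\end{lem}

\begin{proof}
It suffices to work, uniformly in $x_0$, on the boxes
$$U=\{|x-x_0|<2,\ 0<d<\delta\},\qquad U'=\{|x-x_0|<1,\ 0<d<\delta/2\}.$$
The boundary Schauder estimate \cite[Corollary 8.36]{GT} states that if
$\Delta\theta=\operatorname{div}\mathbf f$ in $U$, then
$$\|\nabla\theta\|_{C^\beta(U')}\leq C\big(\|\theta\|_{L^\infty(U)}
+\|\theta|_\Sigma\|_{C^{1+\beta}}+\|\mathbf f\|_{C^\beta(U)}\big).$$
(To see that $C$ depends only on $\beta,\delta,K$, subtract the function
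$\theta|_\Sigma$ of $x$ and use $(x,d)$ as coordinates.)

Normalize so that $G=1_U\Delta\theta$ satisfies $|G|\leq d^{\beta-1}$ on $U$, and
take
$$\mathbf f(X)=\frac1{2\pi}\int\frac{X-Y}{|X-Y|^2}\,G(Y)\,dY.$$
Integrating first in the vertical variable, we see that the integral of $|G|$
over any disc of radius $\rho$ is $O(\rho^{1+\beta})$. Decomposing into dyadic
annuli then gives $|\mathbf f|\leq C$ on $U$, and, with $\ell=|X-X'|$,
$$|\mathbf f(X)-\mathbf f(X')|\leq C\sum_{\rho\leq\ell}\rho^{-1}\rho^{1+\beta}
+C\sum_{\rho>\ell}\ell\rho^{-2}\rho^{1+\beta}\leq C\ell^\beta.\qedhere$$
\end{proof}

By \eqref{sobolev}, the constant in Lemma~\ref{schauder} is $O(1)$ for the free
surface whenever $\beta\leq\frac13$.

\subsection{Estimates on the Taylor coefficient}

\begin{proof}[Proof of Proposition~\ref{taylor}]
\emph{Step 1. The velocity.} By \eqref{sobolev} and Lemma~\ref{max},
$|\phi|\lesssim1$ on $\Omega_1$. Lemma~\ref{schauder} with $\beta=\frac13$ gives
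$|v|\lesssim1$ on $\Omega_2$. We claim that
\begin{equation}\label{Abound}
|A|\lesssim Z,\qquad |A|+d|\nabla A|\lesssim d^{-1/6}\qquad\text{on }\Omega_3.
\end{equation}
The first bound is Lemma~\ref{schauder} with $\beta=r-1$, applied to the harmonic
function $v$, whose trace is $(V,B)$.

For the second, note that $\Psi=\D_x\phi-i\D_y\phi$ is holomorphic, with trace
$V-iB\in C^{5/6}$. Given $z=x+iy\in\Omega_3$, set $z_0=x+i\eta(x)$. Apply
Cauchy's formula to $\Psi-\Psi(z_0)$ on the box $\Omega_2\cap\{|x'-x|<1\}$. On its
top side, $z'=x'+i\eta(x')$ satisfies $|z'-z|\gtrsim|x'-x|+d$. The other sides
are at distance $\gtrsim1$ from $z$. Hence, for $k=1,2$,
$$|\Psi^{(k)}(z)|\lesssim1+\int\frac{|x'-x|^{5/6}}{(|x'-x|+d)^{k+1}}\,dx'
\lesssim d^{\frac56-k},$$
which proves \eqref{Abound}.

\emph{Step 2. The pressure.} The function $P+\D_t\phi=-\half|v|^2-gy$ is $O(1)$
on $\overline{\Omega_2}$. Since $P$ vanishes on $\Sigma$, Lemma~\ref{max} shows
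that $\D_t\phi$, and hence $P$, is $O(1)$ on $\Omega_2$. By \eqref{pressure} and
\eqref{Abound},
$$|\Delta P|+d|\nabla\Delta P|\lesssim d^{-1/3}\qquad\text{on }\Omega_3.$$
Lemma~\ref{schauder} therefore gives
\begin{equation}\label{Pbound}
\|\nabla P\|_{C^{1/3}(\Omega_4)}\lesssim1,
\end{equation}
and in particular $\|a\|_{C^{1/3}}\lesssim1$.

Next recall the interior estimate \cite[Theorem 4.6]{GT}: on a disc with center
$X$ and radius $\rho$,
$$|\nabla^2\theta(X)|\lesssim\rho^{-2}\sup|\theta|+\sup|\Delta\theta|
+\rho\sup|\nabla\Delta\theta|.$$
Take $X\in\Omega_5$, let $\rho$ be a small multiple of $d(X)$, and let $\theta$
be $P$ minus its first order Taylor polynomial at $X$. By \eqref{Pbound},
$\sup|\theta|\lesssim\rho^{4/3}$. Thus
\begin{equation}\label{Phessian}
|\nabla^2P|\lesssim d^{-2/3}\qquad\text{on }\Omega_5.
\end{equation}

\emph{Step 3. Rescaling.} Let $\beta=r-\half\leq\frac23$ and
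$\rho=Z^{-1/\beta}\leq1$, and set
$$\tilde\eta(x)=\rho^{-1}\eta(\rho x),\qquad
\tilde P(x,y)=\rho^{-1}P(\rho x,\rho y),\qquad \tilde d=\tilde\eta(x)-y.$$
The choice of $\rho$ ensures $\|\D_x\tilde\eta\|_{C^\beta}\lesssim1$. On
$\{0<\tilde d<2^{-4}h\}$ we have $|\tilde P|\lesssim\tilde d$ by \eqref{Pbound},
and
$$|\Delta\tilde P|\lesssim\rho(\rho\tilde d)^{-1/3}\leq\tilde d^{\,\beta-1}.$$
Lemma~\ref{schauder} shows that $a(\rho\,\cdot)=-\D_y\tilde P|_{y=\tilde\eta}$
has $C^\beta$ norm $O(1)$. Therefore
$\|a\|_{C^{r-\half}}\lesssim\rho^{-\beta}=Z$.

\emph{Step 4. The material derivative of the pressure.} By \eqref{Qphi},
\eqref{Abound} and \eqref{Pbound}, $Q+\D_t^2\phi$ is $O(Z)$ on
$\overline{\Omega_4}$. Since $Q$ vanishes on $\Sigma$, Lemma~\ref{max} shows that
$\D_t^2\phi$, and hence $Q$, is $O(Z)$ on $\Omega_4$. By \eqref{Qeqn},
\eqref{Abound} and \eqref{Phessian},
$$|\Delta Q|\lesssim Zd^{-2/3}\qquad\text{on }\Omega_5.$$
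Lemma~\ref{schauder} with $\beta=\frac13$ gives
$\|\nabla Q\|_{C^{1/3}(\Omega_6)}\lesssim Z$. By \eqref{Qeqn}, this implies
$\|a\,\D_xV-La\|_{C^{1/3}}\lesssim Z$. We conclude by multiplying by $1/a$, whose
$C^{1/3}$ norm is $O(1)$ by Step 2 and \eqref{sign}.
\end{proof}

\section{Strichartz Estimates for the Model Equation}\label{sec:strichartz}

It remains to prove Proposition~\ref{model}. In this section implicit constants
are absolute, and primes on $W$ denote spatial derivatives.

By Bernstein's inequality we may assume that $\mu$ is large. The reflection
$y\mapsto-y$ preserves the hypotheses, so it suffices to estimate the positive
frequency part $S_\mu^+w$. We also divide $I$ into $O(1+\|\omega\|_{L^1})$
intervals and argue on each one. We may thus assume that
\begin{equation}\label{small}
|I|\leq1,\qquad \int_I\omega\,dt\leq c
\end{equation}
for a small absolute constant $c$. We still call the left endpoint $0$.

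\subsection{The Hamilton flow}

Let $\ell=\mu^{-3/4}$. Let $W_\ell$ be the spatial convolution of $W$ with an
even, compactly supported mollifier at scale $\ell$. Then
\begin{equation}\label{Wderiv}
|W_\ell'|\lesssim\omega,\qquad |W_\ell''|\lesssim\omega\ell^{-2/3}=\omega\mu^\half .
\end{equation}
Moreover $|W-W_\ell|\lesssim\omega\ell^{4/3}$ and
$|W'-W_\ell'|\lesssim\omega\ell^{1/3}$. By Taylor's formula,
\begin{equation}\label{Wtaylor}
\begin{split}
|W(y)-W_\ell(x)|&\lesssim\omega\,(\ell+|y-x|),\\
|W(y)-W_\ell(x)-W_\ell'(x)(y-x)|&\lesssim\omega\,(\ell+|y-x|)^{4/3}.
\end{split}
\end{equation}

On the half plane $\{\xi>0\}$, consider the flow of the Hamiltonian
$W_\ell(t,x)\xi+\xi^\half$,
\begin{equation}\label{hamilton}
\dot x=W_\ell(t,x)+\tfrac12\xi^{-\half},\qquad \dot\xi=-W_\ell'(t,x)\xi.
\end{equation}
Write $(x^t_\tau,\xi^t_\tau)$ for the solution at time $t$ with data $(x,\xi)$ at
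time $\tau$, and omit $\tau$ when $\tau=0$. The flow preserves area. By
\eqref{small} and \eqref{Wderiv}, $\xi^t_\tau/\xi\in[\half,2]$. Thus the flow
between any two times maps $\Lambda_k$ into $\Lambda_{2k}$, where
$$\Lambda_k=\R\times[\mu/k,k\mu].$$
Trajectories which start at the same point spread out linearly in time:

\begin{lem}\label{twist}
On $\Lambda_{16}$ we have $|\D_\xi x^t_\tau|\gtrsim\mu^{-3/2}|t-\tau|$.
\end{lem}

\begin{proof}
Let $X=\mu^{3/2}\D_\xi x^t_\tau$ and $\Xi=\D_\xi\xi^t_\tau$. Then $X(\tau)=0$,
$\Xi(\tau)=1$, and
$$\dot X=W_\ell'X-\tfrac14(\mu/\xi^t_\tau)^{3/2}\,\Xi,\qquad
\dot\Xi=-W_\ell'\,\Xi-\mu^{-3/2}\xi^t_\tau W_\ell''X.$$
By \eqref{Wderiv}, both coefficients in the second equation are $O(\omega)$.
Gronwall's inequality gives $|X|+|\Xi|\lesssim1$. The second equation and
\eqref{small} then give $\Xi\geq\half$. In the first equation, the integrating
factor and $\mu/\xi^t_\tau$ are both comparable to $1$, so
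$|X|\gtrsim|t-\tau|$.
\end{proof}

\subsection{The wave packet transform}

Fix a Schwartz function $\chi$ with $\|\chi\|_{L^2}=1$ and Fourier support in
$[-1,1]$. Define
$$\chi_\ell(y)=\ell^{-\half}\chi(y/\ell),\qquad
\chi_{x,\xi}(y)=\chi_\ell(y-x)e^{i\xi(y-x)},\qquad
\TT w(x,\xi)=\langle w,\chi_{x,\xi}\rangle_{L^2}.$$
For any function $b(x,y)$, Plancherel's theorem in $\xi$ gives
\begin{equation}\label{plancherel}
\iint|\langle w,b(x,\cdot)e^{i\xi(\cdot-x)}\rangle|^2\,dxd\xi
=2\pi\iint|w(y)|^2|b(x,y)|^2\,dxdy.
\end{equation}
In particular, $(2\pi)^{-\half}\TT$ is an isometry, so that
$w=\frac1{2\pi}\iint\TT w\,\chi_{x,\xi}\,dxd\xi$. The multiplier $S^+_\mu$ is
bounded on $L^\infty$, and it annihilates $\chi_{x,\xi}$ unless
$(x,\xi)\in\Lambda_4$. Hence
\begin{equation}\label{inversion}
\|S_\mu^+w\|_{L^\infty}\lesssim\sup_y\iint_{\Lambda_4}|\TT w(x,\xi)|\,|\chi_\ell(y-x)|\,dxd\xi.
\end{equation}

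In place of a parametrix, we bound the supremum of $|\TT w|$ along each
trajectory.

\begin{lem}\label{transport}
The function $m(x,\xi)=\sup_{t\in I}|\TT w(t,x^t,\xi^t)|$ satisfies
$$\|m\|_{L^2(\Lambda_8)}\lesssim\|F\|_{L^1(I;L^2)}+\|w\|_{L^\infty(I;L^2)}.$$
\end{lem}

\begin{proof}
Let $(x,\xi)$ move according to \eqref{hamilton}. By \eqref{modeleqn},
$$\frac d{dt}\langle w,\chi_{x,\xi}\rangle=\langle F,\chi_{x,\xi}\rangle
+\Big\langle w,\ \D_y(W\chi_{x,\xi})+i|D|^\half\chi_{x,\xi}
+\frac d{dt}\chi_{x,\xi}\Big\rangle.$$
Write $z=y-x$ and $q_\xi(\zeta)=|\xi+\zeta|^\half-\xi^\half-\half\xi^{-\half}\zeta$.
With $\chi_\ell$ evaluated at $z$, we have
\begin{align*}
e^{-i\xi z}\,\D_y(W\chi_{x,\xi})&=W'(y)\chi_\ell+W(y)(\chi_\ell'+i\xi\chi_\ell),\\
e^{-i\xi z}\,i|D|^\half\chi_{x,\xi}&=i\xi^\half\chi_\ell+\tfrac12\xi^{-\half}\chi_\ell'
+iq_\xi(D)\chi_\ell,\\
e^{-i\xi z}\,\frac d{dt}\chi_{x,\xi}&=-\big(W_\ell(x)+\tfrac12\xi^{-\half}\big)
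(\chi_\ell'+i\xi\chi_\ell)-iW_\ell'(x)\xi z\chi_\ell.
\end{align*}
The sum of the right sides is
$\frac i2\xi^\half\chi_\ell+b_0+\xi b_1+iq_\xi(D)\chi_\ell$, where
\begin{align*}
b_0(x,y)&=W'(y)\chi_\ell(z)+(W(y)-W_\ell(x))\chi_\ell'(z),\\
b_1(x,y)&=i\big(W(y)-W_\ell(x)-W_\ell'(x)z\big)\chi_\ell(z).
\end{align*}
Consequently,
\begin{equation}\label{ode}
\frac d{dt}\TT w=-\tfrac i2\xi^\half\,\TT w+R,\qquad
R=\TT F+\big\langle w,(b_0+\xi b_1+iq_\xi(D)\chi_\ell)e^{i\xi z}\big\rangle .
\end{equation}

We claim that, as a function of $(x,\xi)$ at a fixed time,
\begin{equation}\label{Rbound}
\|R\|_{L^2(\Lambda_{16})}\lesssim\|F\|_{L^2}+(1+\omega)\|w\|_{L^2}.
\end{equation}
By \eqref{Wtaylor} and the relation $\mu\ell^{4/3}=1$,
$$|b_0|+\mu|b_1|\lesssim\omega\,\ell^{-\half}(1+|y-x|/\ell)^{-1}.$$
The right side has norm $O(\omega)$ in $L^2_x$, so \eqref{plancherel} bounds the
contributions of $b_0$ and $\xi b_1$, as well as that of $F$. For the last term,
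note that $|q_\xi|\lesssim\mu^{-3/2}\ell^{-2}=1$ on the support of
$\widehat{\chi_\ell}$ when $\xi\in[\mu/16,16\mu]$. By Plancherel's theorem in
$x$, the square of its $L^2(\Lambda_{16})$ norm is at most a constant times
$$\iint|\widehat w(\zeta)|^2|\widehat{\chi_\ell}(\zeta-\xi)|^2\,d\zeta d\xi
\lesssim\|w\|_{L^2}^2.$$
This proves \eqref{Rbound}.

The coefficient of $\TT w$ in \eqref{ode} is imaginary, so
$$m(x,\xi)\leq|\TT w(0,x,\xi)|+\int_I|R(t,x^t,\xi^t)|\,dt.$$
The flow preserves area and maps $\Lambda_8$ into $\Lambda_{16}$. The lemma
therefore follows from Minkowski's inequality, \eqref{Rbound} and \eqref{small}.
\end{proof}

\subsection{Overlap of the packets}

\begin{proof}[Proof of Proposition~\ref{model}]
At each time, the image of $\Lambda_8$ under the flow contains $\Lambda_4$.
Changing variables in \eqref{inversion}, we obtain
$$\|S_\mu^+w(t)\|_{L^\infty}\lesssim\sup_y\iint_{\Lambda_8}m(x,\xi)\,|\chi_\ell(y-x^t)|\,dxd\xi.$$
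By Lemma~\ref{transport}, it suffices to show that for every measurable function
$y(t)$, the operator
$$\mathcal Km(t)=\iint_{\Lambda_8}m(x,\xi)\,|\chi_\ell(y(t)-x^t)|\,dxd\xi$$
maps $L^2(\Lambda_8)$ to $L^2(I)$ with norm $O(\mu^{3/8}(\log\mu)^\half)$.

Let $K(t,\tau)\geq0$ be the kernel of $\mathcal K\mathcal K^*$. Parametrizing the
trajectories by their data at time $\tau$, we have
$$K(t,\tau)\leq\int_\R|\chi_\ell(y(\tau)-x)|
\int_{\mu/16}^{16\mu}|\chi_\ell(y(t)-x^t_\tau(x,\xi))|\,d\xi\,dx.$$
The inner integral is $O(\mu\ell^{-\half})$, since
$\|\chi_\ell\|_{L^\infty}\lesssim\ell^{-\half}$. For $t\neq\tau$,
Lemma~\ref{twist} shows that $\xi\mapsto x^t_\tau$ is monotone and that the inner
integral is also $O(\mu^{3/2}|t-\tau|^{-1}\|\chi_\ell\|_{L^1})$. Since
$\|\chi_\ell\|_{L^1}\lesssim\ell^\half$, we conclude that
$$K(t,\tau)\lesssim\min\big(\mu,\ \mu^{3/4}|t-\tau|^{-1}\big).$$
Schur's test on $I$ gives $\|\mathcal K\mathcal K^*\|\lesssim\mu^{3/4}\log\mu$,
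as required.
\end{proof}

With Propositions~\ref{taylor} and~\ref{model} established, the proof of
Theorem~\ref{main} is complete.

\begin{thebibliography}{ABZ18}

\bibitem[Ai19]{Ai19} A. Ai, \emph{Low regularity solutions for gravity water
waves}, Water Waves \textbf{1} (2019), 145--215.

\bibitem[Ai20]{Ai20} A. Ai, \emph{Low regularity solutions for gravity water
waves II: The 2D case}, Ann. PDE \textbf{6} (2020), Paper No. 4;
arXiv:1811.10504.

\bibitem[AIT]{AIT} A. Ai, M. Ifrim and D. Tataru, \emph{Two dimensional gravity
waves at low regularity I: Energy estimates}, arXiv:1910.05323.

\bibitem[ABZ11]{ABZ11} T. Alazard, N. Burq and C. Zuily, \emph{Strichartz
estimates for water waves}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{44} (2011),
855--903.

\bibitem[ABZ13]{ABZ13} T. Alazard, N. Burq and C. Zuily, \emph{The water-wave
equations: from Zakharov to Euler}, in Studies in Phase Space Analysis with
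Applications to PDEs, Birkh\"auser, 2013, 1--20.

\bibitem[ABZ14]{ABZ14} T. Alazard, N. Burq and C. Zuily, \emph{On the Cauchy
problem for gravity water waves}, Invent. Math. \textbf{198} (2014), 71--163.

\bibitem[ABZ18]{ABZ18} T. Alazard, N. Burq and C. Zuily, \emph{Strichartz
estimates and the Cauchy problem for the gravity water waves equations}, Mem.
Amer. Math. Soc. \textbf{256} (2018); arXiv:1404.4276.

\bibitem[BP]{BP} N. Burq and F. Planchon, \emph{Smoothing and dispersive
estimates for 1D Schr\"odinger equations with BV coefficients and applications},
J. Funct. Anal. \textbf{236} (2006), 265--298.

\bibitem[CL]{CL} D. Christodoulou and H. Lindblad, \emph{On the motion of the
free surface of a liquid}, Comm. Pure Appl. Math. \textbf{53} (2000), 1536--1602.

\bibitem[Co]{Co} A. C\'ordoba, \emph{The Kakeya maximal function and the
spherical summation multipliers}, Amer. J. Math. \textbf{99} (1977), 1--22.

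\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem[IPT]{IPT} M. Ifrim, B. Pineau and D. Tataru, \emph{Rough global
solutions for 3D gravity waves with nonlocalized data}, arXiv:2611.36584.

\bibitem[IPTT]{IPTT} M. Ifrim, B. Pineau, D. Tataru and M. Taylor, \emph{Sharp
Hadamard local well-posedness, enhanced uniqueness and pointwise continuation
criterion for the incompressible free boundary Euler equations},
arXiv:2309.05625.

\bibitem[KT]{KT} H. Koch and D. Tataru, \emph{Dispersive estimates for
principally normal pseudodifferential operators}, Comm. Pure Appl. Math.
\textbf{58} (2005), 217--284.

\bibitem[MMT]{MMT} J. Marzuola, J. Metcalfe and D. Tataru, \emph{Wave packet
parametrices for evolutions governed by PDO's with rough symbols}, Proc. Amer.
Math. Soc. \textbf{136} (2008), 597--604.

\bibitem[Me]{Me} G. M\'etivier, \emph{Para-differential Calculus and Applications
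to the Cauchy Problem for Nonlinear Systems}, Edizioni della Normale, Pisa, 2008.

\bibitem[Ng]{Ng} Q.-H. Nguyen, \emph{A sharp Cauchy theory for the 2D
gravity-capillary waves}, arXiv:1601.07442.

\bibitem[ST]{ST} H. Smith and D. Tataru, \emph{Sharp local well-posedness results
for the nonlinear wave equation}, Ann. of Math. \textbf{162} (2005), 291--366.

\bibitem[Ta]{Ta} D. Tataru, \emph{Strichartz estimates for operators with
nonsmooth coefficients and the nonlinear wave equation}, Amer. J. Math.
\textbf{122} (2000), 349--376.

\bibitem[Wu]{Wu} S. Wu, \emph{Well-posedness in Sobolev spaces of the full water
wave problem in 2-D}, Invent. Math. \textbf{130} (1997), 39--72.

\end{thebibliography}

\end{document}
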